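# Simplicial chambers and the complexity of specifying threshold functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The specification number of a Boolean threshold function of $n$ variables is the least number of labelled points that distinguish it from every other threshold function. It is at least $n+1$, and the smallest specifying set consists of the so-called essential points. Anthony asked whether the essential points can be listed in output-polynomial time from integer weights, and how hard it is to recognise the functions of specification number $n+1$.

We answer both questions. From any knapsack instance we construct a threshold function whose specification number equals $n$ plus the number of optimal solutions. We deduce that recognising specification number $n+1$ is complete for $\mathrm P^{\mathrm{NP}}$, and that output-polynomial listing is possible if and only if $\mathrm P=\mathrm{NP}$. Moreover, it is NP-hard to distinguish specification number $n+1$ from specification number at least $2^{n^{1-\varepsilon}}$. The same construction realises every rational polytope as a face of the polytope of weights of a threshold function.

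## 1. Introduction

### 1.1. Specifying threshold functions

A function $f:\{0,1\}^n\to\{0,1\}$ is a *threshold function* if there is a pair $(w,\theta)\in\mathbb R^n\times\mathbb R$ such that

$$\ell_x(w,\theta):=(2f(x)-1)(w\cdot x-\theta)>0\qquad\text{for all }x\in\{0,1\}^n. \tag{1.1}$$

The solutions of (1.1) form an open polyhedral cone $C_f\subset\mathbb R^{n+1}$, the *chamber* of $f$. Every chamber contains an integer point with $O(n\log n)$ bits per coordinate [13], so integer weights give a compact description of $f$.

A set of points *specifies* $f$ if no other threshold function agrees with $f$ on it. The least size of such a set is the *specification number* $\sigma(f)$ of Anthony, Brightwell and Shawe-Taylor [2]. In learning theory it is the number of examples needed to teach $f$ [5].

A point is *essential* if changing the value of $f$ at that point alone produces another threshold function. Essential points correspond to the facets of the chamber, and a set specifies $f$ exactly when it contains all of them (see [2] and [1, Theorem 3.3]). Thus $\sigma(f)$ is the number of facets of $C_f$. The forms $\ell_x$ span the dual of $\mathbb R^{n+1}$, which gives the classical bound $\sigma(f)\ge n+1$ [6], [2]. We write

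$$\mathcal T_n=\{f:\ \sigma(f)=n+1\}$$

for the class of threshold functions whose chamber is simplicial.

Describing $\mathcal T_n$ is a thirty-year-old problem. It was shown in [2] that $\mathcal T_n$ contains the linear read-once functions that depend on all their variables, and it was conjectured that it contains nothing else. Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh [11] disproved this. An inductive approach was then developed in [12], through operations that turn members of $\mathcal T_n$ into members of $\mathcal T_{n+1}$.

Given the truth table of $f$, linear programming finds the essential points in time polynomial in $2^n$. For functions given by their weights, Anthony [1, Section 10] posed two questions.

1. Can the essential points be listed in *output-polynomial* time, that is, in time polynomial in the input length and in $\sigma(f)$?
2. What is the complexity of recognising membership in $\mathcal T_n$?

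The known NP-hardness results for specification numbers [2], [5] concern arbitrary concept classes listed as part of the input, and do not apply here. Nor would the first question be answered by hard instances with exponentially many essential points. A negative answer needs functions with very few essential points that are nevertheless hard to find. In this paper we construct such functions and settle both questions.

### 1.2. Main results

Numbers are written in binary unless stated otherwise. A threshold function is given by an integer point of its chamber. This is no restriction, since an integer inequality $w\cdot x\ge\theta$ may be replaced by $2w\cdot x>2\theta-1$. We write $[k]=\{1,\dots,k\}$ and $a(Y)=\sum_{i\in Y}a_i$.

#### 1.2.1. Chambers with prescribed facets

A *knapsack instance* consists of integers $a_1,\dots,a_k,b$ with $1\le a_i\le b$. A set $Y\subseteq[k]$ is *optimal* if it maximises $a(Y)$ subject to $a(Y)\le b$. Let $\mathrm{Opt}$ denote the family of optimal sets.

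**Theorem 1.1 (Knapsack chambers).** *From a knapsack instance one can compute in polynomial time a threshold function $f$ of $n=O(k\log(2kb))$ variables, depending on all of them, such that*

$$\sigma(f)=n+|\mathrm{Opt}|. \tag{1.2}$$

*Moreover, there is an injection $Y\mapsto x_Y$ from the subsets of $[k]$ to $\{0,1\}^n$ such that $x_Y$ is essential if and only if $Y\in\mathrm{Opt}$. The injection can be computed and inverted, and its image recognised, in polynomial time.*

The closure of $C_f$ is a pointed cone. Its cross-section is an $n$-dimensional rational polytope $\Delta_f$, defined up to projective equivalence. Our second result says that rationality is the only restriction on the faces of these polytopes.

**Theorem 1.2 (Universality).** *Let $\Pi\subset\mathbb R^D$, $D\ge1$, be a full-dimensional rational polytope with $F$ facets. From its facet inequalities one can compute in polynomial time a threshold function $f$, of $n$ variables say, such that $\Delta_f$ has a face projectively equivalent to $\Pi$ and*

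$$\sigma(f)=n+F-D.$$

*Remark.* Kühne [10] proved that every matroid representable over $\mathbb Q$ is a minor of the matroid of a resonance arrangement, whose normals are the non-zero $0/1$ vectors. His theorem concerns linear dependencies among hyperplanes. Theorems 1.1 and 1.2 control all the facets of a single chamber.

#### 1.2.2. The complexity of specification

Recall that $\mathrm P^{\mathrm{NP}}$ is the class of problems decidable in polynomial time with an NP oracle.

**Theorem 1.3 (Recognition).** *Deciding whether a given threshold function belongs to $\mathcal T_n$ is $\mathrm P^{\mathrm{NP}}$-complete under polynomial-time many-one reductions. If the weights and the threshold are written in unary, the problem is in $\mathrm P$.*

**Theorem 1.4 (Listing).** *The following statements are equivalent.*

*(i) The essential points of a given threshold function can be listed in output-polynomial time.*

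*(ii) The $n+1$ essential points of a given member of $\mathcal T_n$ can be listed in polynomial time.*

*(iii) $\mathrm P=\mathrm{NP}$.*

**Theorem 1.5 (Testing and counting).**

*(i) Deciding whether a given point is essential is coNP-complete.*

*(ii) Computing $\sigma(f)$ is $\#\mathrm P$-hard.*

*(iii) For every $\varepsilon\in(0,1)$, it is NP-hard to distinguish $\sigma(f)\ge 2^{n^{1-\varepsilon}}$ from $\sigma(f)=n+1$.*

Since always $n+1\le\sigma(f)\le2^n$, the exponent $1-\varepsilon$ in (iii) is essentially best possible.

Theorem 1.3 also limits what an inductive description of $\mathcal T_n$ can achieve. Call the set of essential points of $f$, together with the values of $f$ on them, the *labelled signature* of $f$.

**Corollary 1.6.** *Suppose that there are an integer $n_0$ and a polynomial-time decidable relation $E'\to E$ with the following property. For $n>n_0$, a set $E$ of $n+1$ labelled points of $\{0,1\}^n$ is the labelled signature of a member of $\mathcal T_n$ if and only if $E'\to E$ for the labelled signature $E'$ of some member of $\mathcal T_{n-1}$. Then $\mathrm{NP}=\mathrm{coNP}$.*

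*Remark.* Our reductions use exponentially large weights. For recognition this is unavoidable unless $\mathrm P=\mathrm{NP}$, by Theorem 1.3. We do not know whether output-polynomial listing is possible for unary weights.

The main difficulty is that a chamber is cut out by all $2^n$ inequalities (1.1), so that a variable added to enforce one inequality brings exponentially many others with it. We deal with this through *systems of cuts*, in which each constraint involves only a chosen subset of the weights. Section 2 introduces these systems and states two propositions that convert them into chambers. The propositions are proved in Section 3. Section 4 derives the results of Section 1.2.1, and Section 5 those of Section 1.2.2.

## 2. Preparatory tools

### 2.1. Walls and wedges

Let $C$ be a non-empty cone defined by finitely many strict homogeneous linear inequalities. A *wall* of $C$ is a linear form, taken up to a positive factor, that is positive on $C$ and vanishes on a facet of its closure $\overline C$. An inequality is *irredundant* if some point violates it and satisfies all the others.

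We use three standard facts.

- The walls define $C$, and they occur in every description of $C$.
- Distinct irredundant inequalities give distinct walls.
- If the defining forms are pairwise non-proportional, every wall is irredundant.

The *excess* of $C$ is

$$\operatorname{ex}(C)=\#\{\text{walls of }C\}-\dim C.$$

In particular,

$$\sigma(f)=n+1+\operatorname{ex}(C_f). \tag{2.1}$$

Given a wall $\ell$ of $C$ and a non-zero vector $\lambda\in\mathbb R_{\ge0}^N$, the *wedge* of $C$ over $\ell$ is

$$W=\{(y,s)\in C\times\mathbb R^N_{>0}:\ \lambda\cdot s=\ell(y)\}, \tag{2.2}$$

regarded as an open cone in the hyperplane $\lambda\cdot s=\ell(y)$. On cross-sections this is an iteration of the wedge construction of Klee and Walkup [8] and of taking pyramids. The choice $\lambda=(1,0,\dots,0)$ gives the product $C\times\mathbb R_{>0}^{N-1}$.

**Lemma 2.1.** *The walls of $W$ are $s_1,\dots,s_N$ and the walls of $C$ other than $\ell$. Hence $\operatorname{ex}(W)=\operatorname{ex}(C)$, and a form in $y$ that is not proportional to $\ell$ is a wall of $W$ if and only if it is a wall of $C$. Moreover, $\overline C$ is linearly isomorphic to a face of $\overline W$.*

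*Proof.* The listed forms define $W$, because $s>0$ forces $\ell(y)>0$. We check that each of them is irredundant.

For a wall $\ell'\neq\ell$ of $C$, take $y$ violating $\ell'>0$ and no other wall inequality. Then $\ell(y)>0$, so there is $s>0$ with $\lambda\cdot s=\ell(y)$.

If $\lambda_j=0$, take a point of $W$ and replace $s_j$ by $0$. If $\lambda_j>0$, take $y$ violating only $\ell>0$, put $s_i=1$ for $i\ne j$, and solve $\lambda\cdot s=\ell(y)$ for $s_j$. This gives $s_j\le0$.

The dimension and the number of walls thus both increase by $N-1$. A coordinate $s_j$ is a function of $y$ alone only if it is a multiple of $\ell(y)$, which gives the assertion about forms in $y$. Finally, choose $j$ with $\lambda_j>0$. The face of $\overline W$ on which $s_i=0$ for all $i\ne j$ projects bijectively onto $\overline C$. ∎

### 2.2. Systems of cuts

**Definition 2.2.** A *system* consists of:

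- a finite set $V$, indexing a vector of weights $d\in\mathbb R^V$;
- *cuts* $(B_j,g_j)$, $1\le j\le J$, where $B_j\subseteq V$ and $g_j$ is a non-constant Boolean function on the subsets of $B_j$;
- a finite list of *forms*, which are linear forms in $d$ with integer coefficients.

Its cone $K$ is the set of $(d,t)\in\mathbb R^V\times\mathbb R^J$ at which all the forms are positive and

$$\ell_{j,Y}(d,t):=(2g_j(Y)-1)\bigl(d(Y)-t_j\bigr)>0\qquad(1\le j\le J,\ Y\subseteq B_j). \tag{2.3}$$

The system is *pure* if it has no forms.

We consider only systems with $K\ne\emptyset$. As an input to an algorithm, a system is given by the sets $B_j$, the forms, and one rational point of $K$. That point determines the functions $g_j$.

**Proposition 2.3 (Pure systems give chambers).** *Consider a pure system with $|V|=m$. Assume that every $B_j$ is a proper subset of $V$ and that $d_i>0$ on $K$ for all $i\in V$. Then one can compute in polynomial time a threshold function $f$ of $3m+J$ variables, depending on all of them, whose chamber is linearly isomorphic to*

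$$K\times\mathbb R_{>0}^{2m+1}.$$

*Under this isomorphism, $\ell_{j,Y}$ is the form (1.1) of an explicit point $x_{j,Y}$ of the cube.*

The second proposition replaces a form by cuts. We write $\|\ell\|$ for the sum of the absolute values of the coefficients of $\ell$.

**Proposition 2.4 (Elimination of a form).** *Let $\ell=\sum_{i\in I}c_id_i$ be a form of a system, and suppose that $\ell$ is a wall of its cone $K$. Let $\Lambda$ be an integer such that $0<d_i\le\Lambda d_{i'}$ on $K$ for all $i,i'\in I$. Then in polynomial time one can delete $\ell$ and add $O(|I|\log(2\Lambda\|\ell\|))$ weights and cuts so that the following hold.*

*(i) The new cone is a wedge of $K$ over $\ell$, up to a linear isomorphism that preserves the old coordinates.*

*(ii) The new weights are positive on the new cone.*

*(iii) Every cut of the new system omits at least one weight.*

## 3. Proofs of the results of Section 2.2

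### 3.1. Proof of Proposition 2.3

We encode each $d_i$ as the difference of two large weights, which form a block. One inequality per block makes that block decisive whenever all higher blocks are tied and it is not. Lexicographic weights of this kind are classical in threshold logic [13]. Ordered blocks of even size, with one domination inequality each, are used in [4, Section 2.2] to construct fixed points of Hopfield networks. Here we must also make the domination inequalities follow from walls of the chamber, without raising the excess.

**First step: coordinates.** Take $V=[m]$. The variables of $f$ are:

- *items* $P_i,Q_i$ for $i\in[m]$, with weights $p_i,q_i$;
- *selectors* $R_j$ for $j\in[J+m]$, with weights $r_j$.

The threshold is $\theta$. We identify a point of the cube with the set of its variables that equal $1$, and write $w(X)$ for the weight of a set $X$. Let

$$\theta_j=\theta-r_j,\qquad S=\sum_{i=1}^m(p_i+q_i).$$

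Thus $\theta_j$ is the threshold faced by the items when $R_j$ is the only selector present. For $i\in[m]$ define the sets of items

$$L_i=\{P_h,Q_h:h<i\}\cup\{P_h:h>i\},\qquad U_i=\{Q_h:h\ge i\}.$$

Now put

$$\begin{aligned}
d_i&=p_i-q_i, & t_j&=\theta_j-q(B_j)\quad(j\le J),\\
\alpha_i&=\theta_{J+i}-w(L_i), & \beta_i&=w(U_i)-\theta_{J+i}, & \gamma&=\theta-S.
\end{aligned} \tag{3.1}$$

Adding $\alpha_i$ and $\beta_i$ gives

$$q_i=\alpha_i+\beta_i+\sum_{h<i}(p_h+q_h)+\sum_{h>i}d_h. \tag{3.2}$$

From $(d,t,\alpha,\beta,\gamma)$ one recovers $q_1,p_1,q_2,p_2,\dots$ by (3.2), then $\theta$, then the $\theta_j$ and the $r_j$. So (3.1) is an invertible linear change of coordinates on $\mathbb R^{3m+J+1}$. Let

$$\Omega=\{(d,t)\in K,\ \alpha>0,\ \beta>0,\ \gamma>0\}.$$

We show that $\Omega$ is a chamber.

**Second step: the order of item sets.** Fix a point of $\Omega$. By (3.2) and induction, $p_i>q_i>0$ for all $i$.

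The *type* of a set $X$ of items is the vector $\tau\in\{0,1,2\}^m$ with $\tau_i=|X\cap\{P_i,Q_i\}|$. Order the types by the value of $\sum_i3^{i}\tau_i$. We claim that a set of larger type has larger weight.

Let $X$ have larger type than $X'$, and let $i$ be the last index at which the types differ. Block $i$ contributes at least $q_i$ to $w(X)-w(X')$. A block $h>i$ contributes at least $-d_h$, and a block $h<i$ at least $-(p_h+q_h)$. Therefore, by (3.2),

$$w(X)-w(X')\ge\alpha_i+\beta_i>0. \tag{3.3}$$

**Third step: the signs are constant on $\Omega$.** We check that for every point $x$ of the cube, $w(x)-\theta$ has a constant non-zero sign on $\Omega$. There are four cases, according to the selectors in $x$.

*No selector.* Here $w(x)\le S<\theta$.

*Only $R_j$, with $j\le J$.* The points whose items have type $\mathbf 1_{B_j}$ are

$$x_{j,Y}=\{R_j\}\cup\{P_i:i\in Y\}\cup\{Q_i:i\in B_j\setminus Y\},\qquad Y\subseteq B_j. \tag{3.4}$$

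For these, $w(x_{j,Y})-\theta=d(Y)-t_j$, whose sign is prescribed by $g_j$. Both signs occur because $g_j$ is non-constant. By (3.3), the sign is negative for all smaller types and positive for all larger types.

*Only $R_{J+i}$.* The types of $L_i$ and $U_i$ are

$$(2,\dots,2,0,1,\dots,1)\quad\text{and}\quad(0,\dots,0,1,1,\dots,1),$$

and these are consecutive. The set $L_i$ is the heaviest of its type and $U_i$ is the lightest of its type. Since $w(L_i)<\theta_{J+i}<w(U_i)$, the sign is determined by the type.

*Two or more selectors.* For $j\le J$ we have $t_j<d(B_j)$, since $d>0$ and $g_j$ takes the value $1$. As $B_j\ne[m]$, (3.3) gives $\theta_j<p(B_j)<q([m])$. Also $\theta_{J+i}<w(U_i)\le q([m])$. Because $q([m])<S/2<\theta/2$, every selector has weight greater than $\theta/2$. The sign is therefore positive.

**Last step.** We have shown that $\Omega\subseteq C_f$ for a threshold function $f$. Conversely, each inequality defining $\Omega$ is one of the inequalities (1.1) for this $f$. They come from the points $x_{j,Y}$, the points $L_i\cup\{R_{J+i}\}$ and $U_i\cup\{R_{J+i}\}$, and the set of all items. Hence $C_f=\Omega$.

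All weights are positive throughout $C_f$. An irrelevant variable could be given weight $0$, so $f$ depends on every variable.

To compute an integer point of $C_f$, take the given point of $K$, put $\alpha_i=\beta_i=\gamma=1$, invert (3.1) and clear denominators. The recursion (3.2) increases magnitudes by a factor at most $3^{O(m)}$, so this takes polynomial time. ∎

### 3.2. Proof of Proposition 2.4

**First step: gates.** Let $Y$ be a non-empty set of indices and let $y\notin Y$. A *gate* is a cut on $Y\cup\{y\}$ that equals $0$ on the proper subsets of $Y$, equals $1$ on the proper supersets of $\{y\}$, and takes opposite values on $Y$ and $\{y\}$.

There are two such cuts, which we denote by $[d_y>d(Y)]$ and $[d_y<d(Y)]$. If $t$ is the threshold of the gate, their inequalities at $Y$ and $\{y\}$ are, respectively,

$$d(Y)<t<d_y\qquad\text{and}\qquad d_y<t<d(Y). \tag{3.5}$$

We call the two differences required to be positive in (3.5) the *slacks* of the gate, and their sum its *gap*. Consider the condition

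> (∗) the weights in the gate are positive and, if the gate is $[d_y<d(Y)]$, its gap is less than $\min_{i\in Y}d_i$.

Under (∗), positivity of the two slacks implies all the inequalities of the cut. For the first kind of gate this is immediate. For the second kind, a proper subset of $Y$ weighs at most $d(Y)-\min_Y d_i<d_y<t$, and a proper superset of $\{y\}$ weighs at least $d_y+\min_Yd_i>d(Y)>t$.

**Second step: the construction.** Let $\kappa$ be the least integer with $2^\kappa\ge4\Lambda\|\ell\|$. On $K$ we then have

$$\ell(d)\le2^{\kappa-2}d_i\qquad(i\in I). \tag{3.6}$$

Write $2^\kappa-c_i=\sum_{j\in E_i}2^j$ with $E_i\subseteq\{0,\dots,\kappa\}$.

For each $i\in I$ put $v_{i,0}=d_i$, and introduce new weights through the gates

$$[\,u_{i,j}>d_i+u_{i,0}+\dots+u_{i,j-1}\,]\qquad(0\le j\le\kappa), \tag{3.7}$$

$$[\,v'_{i,j}<v_{i,j}\,],\qquad[\,v_{i,j+1}<v_{i,j}+v'_{i,j}\,]\qquad(0\le j<\kappa). \tag{3.8}$$

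Finally, add one weight $z$ and the two gates

$$\Bigl[\,z>\sum_{i\in I}\sum_{j\in E_i}u_{i,j}\Bigr],\qquad\Bigl[\,z<\sum_{i\in I}v_{i,\kappa}\Bigr]. \tag{3.9}$$

The number of gates is $G=O(|I|\kappa)$, and each gate except the last introduces one new weight. The gates (3.9) omit all the old weights, and every other cut omits $z$. This proves (iii).

**Third step: the slack identity.** Let $s\in\mathbb R^{2G}$ be the vector of slacks. By induction on $j$, the difference $u_{i,j}-2^jd_i$ is a combination of gaps with non-negative integer coefficients. So is

$$\epsilon_z:=z-\sum_{i\in I}(2^\kappa-c_i)d_i.$$

Put $\epsilon_{i,j}=2^jd_i-v_{i,j}$, and let $\delta'_{i,j}$ and $\delta_{i,j}$ be the gaps of the two gates (3.8). Then

$$\epsilon_{i,0}=0,\qquad\epsilon_{i,j+1}=2\epsilon_{i,j}+\delta'_{i,j}+\delta_{i,j}. \tag{3.10}$$

If $\delta_*$ denotes the gap of the last gate, it follows that

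$$\ell(d)=\delta_*+\epsilon_z+\sum_{i\in I}\epsilon_{i,\kappa}=\lambda\cdot s \tag{3.11}$$

for a non-zero vector $\lambda$ of non-negative integers.

Given the old coordinates, the slacks of the first $G-1$ gates can be prescribed freely, and they determine the new weights and the thresholds of those gates one after another. One slack of the last gate then determines the last threshold. Its other slack is fixed by (3.11). Passing to the old coordinates together with $s$ is therefore a linear isomorphism onto the hyperplane $\lambda\cdot s=\ell(d)$.

On the new cone all slacks are positive, so (3.11) gives $\ell(d)>0$. Hence the new cone is contained in the wedge $W$ of $K$ defined by (2.2).

**Last step: the reverse inclusion.** It suffices to verify (∗) on $W$ for every gate. The weights $u_{i,j}$ and $z$ are positive by induction. By (3.6) and (3.11), $\epsilon_{i,\kappa}<2^{\kappa-2}d_i$. Using (3.10) backwards, we get

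$$0\le\epsilon_{i,j}<2^{j-2}d_i,\qquad\text{and hence}\qquad v_{i,j}>\tfrac34\,2^jd_i\qquad(0\le j\le\kappa).$$

Consequently, for $j<\kappa$,

$$\delta'_{i,j}+\delta_{i,j}\le\epsilon_{i,j+1}<2^{j-1}d_i<v_{i,j}.$$

Since $v'_{i,j}=v_{i,j}-\delta'_{i,j}$, this yields $\delta'_{i,j}<v_{i,j}$ and $0<\delta_{i,j}<v'_{i,j}<v_{i,j}$. So (∗) holds for both gates (3.8). For the last gate,

$$\delta_*\le\ell(d)\le2^{\kappa-2}d_i<v_{i,\kappa}\qquad(i\in I).$$

This proves (i) and (ii). A rational point of the new cone is obtained from the given point of $K$ by setting every slack equal to $\ell(d)/\sum_j\lambda_j$. All the numbers involved have polynomial length. ∎

## 4. Reduction to systems of cuts

We first combine the two propositions.

**Proposition 4.1.** *Consider a system with at least one form. Suppose that its forms are distinct walls of its cone $K$, and that $0<d_i\le\Lambda d_{i'}$ on $K$ for all $i,i'\in V$. Given the system and $\Lambda$, one can compute in polynomial time a threshold function $f$ of*

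$$n=O\Bigl(|V|+J+\sum_{\text{forms }\ell}|\operatorname{supp}\ell|\,\log(2\Lambda\|\ell\|)\Bigr)$$

*variables, depending on all of them, such that:*

*(i) $\operatorname{ex}(C_f)=\operatorname{ex}(K)$;*

*(ii) $\overline K$ is linearly isomorphic to a face of $\overline{C_f}$;*

*(iii) for each cut of the given system, the point $x_{j,Y}$ of (3.4) is essential if and only if $\ell_{j,Y}$ is a wall of $K$.*

*Proof.* Eliminate the forms one at a time by Proposition 2.4. By Lemma 2.1, the remaining forms stay walls. They involve only the original weights, and each new cone projects onto $K$, so the same $\Lambda$ serves throughout. Each step uses only the original coordinates of the given rational point, so bit lengths do not accumulate.

The resulting pure system satisfies the hypotheses of Proposition 2.3. The product with an orthant that appears there is again a wedge, which may be taken over a wall given by a slack. Assertions (i)–(iii) now follow from Lemma 2.1. ∎

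*Proof of Theorem 1.1.* Take weights $d_0,d_1,\dots,d_{k+1}$ and the $k+1$ forms

$$e_i=d_i-a_id_0\quad(i\in[k]),\qquad h=(b+1)\Bigl(d_0-\sum_{i=1}^ke_i\Bigr)-d_{k+1}.$$

There is a single cut, on $B_1=[k+1]$, with threshold $t$. It is defined by $g_1(Y)=0$ if and only if $Y\subseteq[k]$ and $a(Y)\le b$. Let $K$ be the cone of this system. We claim that its walls are

$$e_1,\dots,e_k,\qquad h,\qquad d_{k+1}-t,\qquad t-d(Y)\quad(Y\in\mathrm{Opt}). \tag{4.1}$$

Let $b^*\in[1,b]$ be the optimal value, and fix $Y^*\in\mathrm{Opt}$. Suppose that all the forms (4.1) are positive. The identity

$$h+(d_{k+1}-t)+(t-d(Y^*))+e(Y^*)+(b+1)\sum_{i=1}^ke_i=(b+1-b^*)\,d_0$$

shows that $d_0>0$ and $\sum_ie_i<d_0$. Therefore

$$a_id_0<d_i<(a_i+1)d_0\quad(i\in[k]),\qquad b^*d_0<t<d_{k+1}<(b+1)d_0. \tag{4.2}$$

The remaining inequalities of the cut follow.

- If $k+1\in Y$, then $d(Y)\ge d_{k+1}>t$.
- If $Y\subseteq[k]$ and $a(Y)\ge b+1$, then $d(Y)>(b+1)d_0>t$.
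- If $Y\subseteq[k]$ and $a(Y)\le b^*-1$, then $d(Y)\le(b^*-1)d_0+\sum_ie_i<b^*d_0<t$.

So the forms (4.1) define $K$. They are all positive at the point

$$d_0=1,\qquad e_i=\frac1{4k(b+1)},\qquad t=b+\tfrac13,\qquad d_{k+1}=b+\tfrac23, \tag{4.3}$$

which can be written down without knowing $b^*$.

Next we check irredundancy. Starting from (4.3), we can make any one of $e_i$, $h$ and $d_{k+1}-t$ vanish while the other forms stay positive. To do so we lower $e_i$, raise $d_{k+1}$ or raise $t$, respectively.

For $Y\in\mathrm{Opt}$ and small $\eta>0$, take $d_0=1$, $d_{k+1}=b+\frac23$, $e_i=\eta$ for $i\in Y$, $e_i=\eta^2$ for $i\notin Y$, and $t=d(Y)$. Another optimal set $Y'$ cannot contain $Y$, because all the $a_i$ are positive. Hence $d(Y')<d(Y)$, and $t-d(Y)$ is the only form in (4.1) that is not positive. This proves the claim.

The cone $K$ has dimension $k+3$ and has $k+2+|\mathrm{Opt}|$ walls, so $\operatorname{ex}(K)=|\mathrm{Opt}|-1$. By (4.2), Proposition 4.1 applies with $\Lambda=b+1$. The supports of the forms have total size $3k+2$, and each form has norm $O(kb^2)$. Thus $n=O(k\log(2kb))$.

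Formula (1.2) follows from (2.1). The last assertions of the theorem hold with $x_Y=x_{1,Y}$, by Proposition 4.1(iii), (4.1) and (3.4). ∎

*Proof of Theorem 1.2.* By linear programming we can find a rational interior point of $\Pi$ and a rational affine change of coordinates after which $\Pi\subset[1,2]^D$. Take weights $d_0,\dots,d_D$ and no cuts. As forms, take the homogenised facet inequalities of $\Pi$, scaled to have integer coefficients. Since $\Pi$ is bounded, the cone of this system is

$$K=\{(d_0,d_0y):\ d_0>0,\ y\in\operatorname{int}\Pi\}.$$

Its excess is $F-D-1$. Apply Proposition 4.1 with $\Lambda=2$, and then (2.1). ∎

## 5. The complexity of specification

### 5.1. Finding essential points

Let $f$ be given by the integer point $\omega=(w,\theta)\in C_f$, and put $H=\|\omega\|_1$. We use the following query.

> (Q) Given a rational $\eta\in\mathbb R^{n+1}$ and prescribed values for some coordinates of $x$, is there such an $x\in\{0,1\}^n$ with $\ell_x(\eta)\le0$?

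This problem is in NP. It can also be solved in time polynomial in $n$, $H$ and the length of $\eta$. Indeed, dynamic programming gives the least and the greatest value of $\sum_{i\le n}\eta_ix_i$ for each value of $w\cdot x$.

The next lemma is a version of the ray-shooting step of Clarkson [3].

**Lemma 5.1.** *Given a rational $\eta$, one can find in polynomial time, with an oracle for (Q), an essential point that minimises $\ell_x(\eta)/\ell_x(\omega)$ over $x\in\{0,1\}^n$.*

*Proof.* We may assume that $\eta$ is integral. The forms $\pi_x=\ell_x/\ell_x(\omega)$ are distinct. Their coefficients lie in $[-1,1]$ and have denominator $\ell_x(\omega)\le H$. Two different coefficients, or two different values $\pi_x(\eta)$, therefore differ by at least $H^{-2}$.

Put $\delta=1/(4H^2)$ and $\eta'=\eta+(\delta,\delta^2,\dots,\delta^{n+1})$. As $2\delta/(1-\delta)<H^{-2}$, the values $\pi_x(\eta')$ order the points lexicographically, first by $\pi_x(\eta)$ and then by the coefficients of $\pi_x$. So the minimum $\tau$ of $\pi_x(\eta')$ is attained at a unique point $x^*$, which also minimises $\pi_x(\eta)$.

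At $\eta'-\tau\omega$, the form $\ell_{x^*}$ vanishes and all the other forms are positive. Hence $x^*$ is essential.

Different values $\pi_x(\eta')$ differ by at least $\delta^{n+1}H^{-2}$. Bisection, with queries (Q) at points $\eta'-\tau'\omega$, thus finds in polynomially many steps a number $\tau'$ such that $x^*$ is the only solution of $\pi_x(\eta')\le\tau'$. A further $n$ queries determine $x^*$ coordinate by coordinate. ∎

### 5.2. From circuits to knapsacks

The following lemma uses the digit encoding of Karp [7].

**Lemma 5.2.** *Let $\phi$ be a satisfiable Boolean circuit with inputs $y_1,\dots,y_\nu$, and let $0\le\mu\le\nu$. One can compute in polynomial time a knapsack instance whose optimal sets are in bijection with the satisfying assignments for which $(y_1,\dots,y_\mu)$ is lexicographically largest. The assignment can be read off from the optimal set.*

*Proof.* We may assume that $\phi$ consists of NAND nodes and that every input feeds some node. For a node with inputs $\xi_1,\xi_2$ and output $\xi_3$, introduce a new bit $\xi_4$ and the equation

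$$\xi_1+\xi_2+2\xi_3+\xi_4=3.$$

For each $(\xi_1,\xi_2)$ this equation has exactly one $0/1$ solution, and in it $\xi_3$ is the correct output. Add the equation stating that the output of the circuit is $1$. The $0/1$ solutions $\xi$ of all these equations correspond bijectively to the satisfying assignments.

Multiply the $j$-th equation by $6^j$ and add, obtaining one equation $A(\xi)=A_0$. Each original left-hand side lies between $0$ and $5$, so this single equation is equivalent to the whole list.

Take as item weights the coefficients of

$$2^\mu A(\xi)+\sum_{i=1}^{\mu}2^{\mu-i}y_i,$$

and put $b=2^\mu(A_0+1)-1$. The weights lie in $[1,b]$. A vector $\xi$ is feasible exactly when $A(\xi)\le A_0$. Since $\phi$ is satisfiable, the optimal vectors are those that satisfy $A(\xi)=A_0$ and, subject to this, maximise the second sum. ∎

### 5.3. Proof of Theorem 1.3

We begin with the algorithm. Start with $E=\emptyset$. While $|E|\le n$, choose a rational $\eta\neq0$ with $\ell_x(\eta)=0$ for all $x\in E$, and apply Lemma 5.1 to $\eta$ and to $-\eta$. The forms $\ell_x$ span the dual space, so at least one of the two minima is negative. The corresponding essential point has a form that is linearly independent of those of $E$. Add it to $E$.

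This produces $n+1$ essential points whose forms are a basis. Now $f\in\mathcal T_n$ if and only if these forms define $C_f$. That holds if and only if every $\ell_x$ is non-negative on each vector of the dual basis, which is tested by $n+1$ further applications of Lemma 5.1.

The problem is therefore in $\mathrm P^{\mathrm{NP}}$. For unary input it is in $\mathrm P$, since (Q) can then be answered in polynomial time.

For hardness we use a theorem of Krentel [9]: *it is $\mathrm P^{\mathrm{NP}}$-complete, under many-one reductions, to decide whether a formula $\phi(y_1,\dots,y_\nu)$ is satisfiable and its lexicographically largest satisfying assignment has $y_\nu=1$.* We turn this into a question about uniqueness of an optimum, a type of question first shown to be $\mathrm P^{\mathrm{NP}}$-complete by Papadimitriou [14].

Let $\phi'$ accept the all-zero assignment as well as all the satisfying assignments of $\phi$. Then $\phi'$ is satisfiable, and it has the same answer as $\phi$. Apply Lemma 5.2, with $\mu=\nu$, to

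$$\phi'(y_1,\dots,y_\nu)\wedge\neg(y_\nu\wedge y_{\nu+1}).$$

The resulting knapsack instance has one optimal set if the answer is yes, and two if it is no. By Theorem 1.1, the associated threshold function belongs to $\mathcal T_n$ exactly in the first case. ∎

### 5.4. Proof of Theorem 1.4

Clearly (i) implies (ii).

Assume (ii). Given a formula $\phi$ in $\nu$ variables, define $\phi'$ as above and apply Lemma 5.2 to it with $\mu=\nu$. The optimal set $Y$ is unique, so Theorem 1.1 gives a function $f\in\mathcal T_n$. Exactly one of its essential points lies in the image of the injection of that theorem, namely $x_Y$. From it we recover the largest satisfying assignment of $\phi'$, which satisfies $\phi$ if and only if $\phi$ is satisfiable. Hence $\mathrm P=\mathrm{NP}$.

Assume (iii). Maintain a set $E$ of essential points, initially empty. Ask whether there are a point $x$ and a vector $\eta$ such that

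$$\ell_y(\eta)\ge0\quad(y\in E),\qquad\ell_x(\eta)\le-1.$$

This is an NP question, because for fixed $x$ it is a linear program.

If the answer is yes, find $x$ coordinate by coordinate and $\eta$ by linear programming. Lemma 5.1 then returns an essential point whose form is negative at $\eta$. This point is not in $E$, and we add it.

If the answer is no, the weak inequalities indexed by $E$ define $\overline{C_f}$, so $E$ contains every essential point. There are $\sigma(f)+1$ rounds, each taking time polynomial in the input length and in $\sigma(f)$. This gives (i). ∎

### 5.5. Proof of Theorem 1.5

For (ii), Lemma 5.2 with $\mu=0$ and Theorem 1.1 give a function for which $\sigma(f)-n$ is the number of satisfying assignments of a given satisfiable circuit. Counting satisfying assignments is $\#\mathrm P$-hard [15]. It remains so for satisfiable circuits, as one sees by passing from $\phi$ to $\phi'$.

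For (iii), we reduce from the NP-complete subset sum problem [7]: given $a_1,\dots,a_k\in[b]$, is there a set $Y$ with $a(Y)=b$? For $N\ge1$, consider the knapsack instance with capacity

$$b'=2(2N+1)b+2N$$

and the following items:

- one item of weight $2(2N+1)a_i$ for each $i\in[k]$;
- $2N$ items of weight $2$;
- one special item of weight $b'-1$.

The special item cannot be combined with any other, and sets without it have even weight. A set has weight $b'$ exactly when it consists of a solution of the subset sum instance and $N$ items of weight $2$.

If there is a solution, then $|\mathrm{Opt}|\ge\binom{2N}{N}\ge2^N$. If there is none, the special item alone forms the only optimal set. Theorem 1.1 gives $\sigma(f)\ge2^N$ in the first case and $\sigma(f)=n+1$ in the second.

Let $M$ be the length of the subset sum instance, and take $N=M^c$ for a fixed integer $c>1/\varepsilon$. Then $n=O(M^{c+1})$, so $N\ge n^{1-\varepsilon}$ for large $M$. This proves (iii).

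In the same construction, the point associated with the special item alone is essential if and only if the subset sum instance has no solution. So the problem in (i) is coNP-hard. It is in coNP by the theorems of Farkas and Carathéodory: a point $x$ is inessential if and only if $\ell_x$ is a non-negative combination of at most $n+1$ of the other forms. ∎

### 5.6. Proof of Corollary 1.6

Under the hypothesis, membership of $f$ in $\mathcal T_n$ has a short certificate. It is a chain $E_{n_0}\to\dots\to E_n$ in which:

- each $E_j$ consists of $j+1$ labelled points of $\{0,1\}^j$;
- $E_{n_0}$ is one of the finitely many labelled signatures of members of $\mathcal T_{n_0}$;
- $f$ agrees with $E_n$.

Such a chain exists if $f\in\mathcal T_n$. Conversely, in any such chain $E_n$ is the labelled signature of a member of $\mathcal T_n$. Since $E_n$ specifies that member, it equals $f$.

The recognition problem is thus in NP. By Theorem 1.3, $\mathrm{coNP}\subseteq\mathrm P^{\mathrm{NP}}\subseteq\mathrm{NP}$, and hence $\mathrm{NP}=\mathrm{coNP}$. ∎
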